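\documentclass[3p,times,11pt,preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rou}{\boldsymbol\mu}

\begin{document}
\begin{frontmatter}
\title{Regular vectors and parabolic complements in finite unitary reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muraleedaran and Taylor proved that every parabolic subgroup of a finite
unitary reflection group has a complement in its normaliser. We give a short
proof which needs no machine computation. For all but two of the exceptional
groups of rank at least 3, one construction supplies every complement: it is
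the stabiliser of a set of eigenvectors of Coxeter elements. We also recover
the list of parabolic subgroups of the exceptional groups of rank at least 3
for which no complement is the stabiliser of a set of roots.
\end{abstract}

\begin{keyword}
unitary reflection group\sep parabolic subgroup\sep normaliser\sep regular vector
\MSC[2020] 20F55
\end{keyword}
\end{frontmatter}

\section{Introduction}\label{sec:intro}
Let $G$ be a finite group of isometries of a complex vector space $V$ with
positive definite hermitian form $(-,-)$, linear in the first variable. We call
$G$ a \emph{unitary reflection group} if it is generated by \emph{reflections},
that is, by elements whose fixed points form a hyperplane. Every non-zero vector
orthogonal to that hyperplane is a \emph{root} of the reflection.

For $U\subseteq V$ write $G(U)$ for the pointwise stabiliser of $U$ and $G_U$
for its setwise stabiliser. The groups $G(U)$ are the \emph{parabolic subgroups}
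of $G$, and Steinberg \cite{steinberg} showed that they are generated by
reflections. Throughout, $P$ is a parabolic subgroup and
\[
  X=\Fix_V(P),\qquad Y=X^\perp,\qquad N=N_G(P).
\]
The roots of $P$ span $Y$, whose dimension is the \emph{rank} of $P$. Since
$P=G(X)$, we have $N=G_X=G_Y$, and $P$ is the kernel of the action of $N$ on $X$.

Our aim is a short proof of the theorem of Muraleedaran and Taylor \cite{mt}
that there is always a subgroup $H$ such that $N=P\rtimes H$
(Theorem~\ref{thm:main}). As in \cite{mt}, such an $H$ is called a
\emph{parabolic complement}. For the primitive groups, their proof depends on
root systems adapted to the parabolic subgroups of Coxeter type, on tables of
normaliser indices, and on sets of roots found and checked by computer for 17
further conjugacy classes.

Here most of that work is replaced by Lemma~\ref{lemma:regular}. A
well-generated irreducible reflection group has a distinguished orbit of lines,
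spanned by eigenvectors of Coxeter elements, and any group which normalises it
must permute these lines. The field of definition restricts the scalars by which
the stabiliser of one line can act, and the restriction forces a splitting. This
deals at once with all exceptional groups of rank at least 3 other than $G_{29}$
and $G_{31}$. The imprimitive groups, the parabolic subgroups of rank 1, and
what remains of $G_{29}$ and $G_{31}$ are settled by brief direct arguments.

The proof is not case-free. It uses the Shephard and Todd classification and the
standard facts about the exceptional groups stated in \S\ref{sec:primitive}, but
it uses no result of \cite{mt}. The last section, which is not needed for the
main theorem, recovers \cite[Theorem~5.14]{mt} on stabilisers of sets of roots.
We do not revisit the corresponding criteria for imprimitive groups and groups
of rank 2, nor the tables of \cite{mt}, which record the action of $N/P$ on $X$.

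For Coxeter groups the theorem is due to Howlett \cite{howlett}, whose complement
is the stabiliser of a chamber of $P$. For quaternionic reflection groups it is
false \cite{rs}. Lemma~\ref{lemma:regular} rests on Springer's theory of regular
elements \cite{springer}; it extends to higher rank the coprimality argument for
rank 1 in \cite[Lemma~5.2]{mt}. Regular vectors have been used to study single
cosets of a reflection group in its normaliser by Bonnaf\'e, Lehrer and Michel
\cite{blm}. Other borrowed ideas are credited where they occur. Our general
reference is \cite{lt}.

\section{Reduction to the irreducible case}\label{sec:reduction}
A reflection group is the direct product of its \emph{components}, which are
irreducible reflection groups acting on pairwise orthogonal subspaces
\cite[Theorem~1.27]{lt}. Both $P$ and $N$ are the direct products of their
intersections with the components of $G$, and $P$ meets each component in a
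parabolic subgroup. It is therefore enough to treat irreducible groups. By
\cite{st} these are
\begin{enumerate}[(i)]
\item groups $G(m,p,n)$, among which we count the cyclic groups and (after
  adding a trivial summand to $V$) the symmetric groups;
\item the exceptional groups $G_4,\dots,G_{22}$, of rank 2;
\item the exceptional groups $G_{23},\dots,G_{37}$, of rank at least 3.
\end{enumerate}

We shall use the following form of Dedekind's law.

\begin{lemma}\label{lemma:dedekind}
If $L=P\rtimes H$ and $P\subseteq M\subseteq L$ for a subgroup $M$, then
$M=P\rtimes(H\cap M)$.
\end{lemma}

\begin{proof}
If $wg\in M$ with $w\in P$ and $g\in H$, then $g\in M$.
\end{proof}

From now on $\zeta_m=\exp(2\pi i/m)$ and $\rou_m=\langle\zeta_m\rangle$. A linear
group is \emph{defined over} a field $F$ if its matrices with respect to some
basis have entries in $F$.

\section{The imprimitive groups $G(m,p,n)$}\label{sec:imprimitive}
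Let $\tilde G=G(m,1,n)$ be the group of monomial matrices, with respect to an
orthonormal basis $e_1,\dots,e_n$, whose non-zero entries lie in $\rou_m$. The
product of these entries defines a homomorphism $\nu:\tilde G\to\rou_m$, and for
$p$ dividing $m$ we have $G=G(m,p,n)=\{\,g\in\tilde G\mid \nu(g)^{m/p}=1\,\}$.

Because $P$ is generated by reflections, $X$ is defined by equations of the form
$x_j=0$ and $x_j=\xi x_l$ with $\xi\in\rou_m$. After conjugating by a diagonal
element of $\tilde G$, which normalises $G$, we may assume that $X$ has a basis
\[
  u_s=\sum_{j\in I_s}e_j\qquad(1\le s\le d),
\]
where the \emph{blocks} $I_1,\dots,I_d$ are disjoint. Let $I_0$ be the set of
indices in no block, let $b_k$ be the number of blocks of size $k$, and let $X_k$
be the span of the corresponding vectors $u_s$. Products over $k$ are taken over
those $k$ with $b_k\ne0$.

The complement in the next theorem is the one in \cite[Theorem~3.12]{mt}. We
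verify it without counting conjugates.

\begin{thm}\label{thm:imprim}
Every parabolic subgroup $P$ of $G(m,p,n)$ has a parabolic complement $H$.
\begin{enumerate}[(i)]
\item If $I_0\ne\emptyset$, then $H$ acts on $X$ as $\prod_k G(m,1,b_k)$.
\item If $I_0=\emptyset$, the elements of $H$ which act on $X$ as reflections
  generate $\prod_k G(m,p_k,b_k)$, where $p_k=p/\gcd(p,k)$, and $H$ induces
  $G(m,q_k,b_k)$ on $X_k$ for some $q_k$ dividing $p_k$.
\end{enumerate}
\end{thm}

\begin{proof}
The non-zero vectors of minimal support in $X$ are the multiples of the $u_s$.
Hence an element of $\tilde G_X$ acts on $X$ by $u_s\mapsto\xi_su_{\sigma(s)}$,
where $\xi_s\in\rou_m$ and the permutation $\sigma$ preserves the sizes of the
blocks. Conversely, any such map is induced by the matrix which fixes $e_j$ for
$j\in I_0$ and sends the $l$th basis vector of $I_s$ to $\xi_s$ times the $l$th
basis vector of $I_{\sigma(s)}$. These matrices form a group
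$\tilde H\simeq\prod_k G(m,1,b_k)$, and $\tilde G_X=\tilde G(X)\rtimes\tilde H$.

Suppose that $I_0$ contains an index $j$. For $g\in\tilde H$ let $g^*$ agree with
$g$ on the basis, except that $g^*e_j=\nu(g)^{-1}e_j$. Then $g\mapsto g^*$ is a
homomorphism into $\ker\nu\subseteq G$ which does not change the action on $X$.
Its image $H$ lies in $N$, is faithful on $X$, and induces on $X$ everything that
$\tilde G_X$ does. So $H$ is a complement and (i) holds.

If $I_0=\emptyset$, then $\tilde G(X)$ consists of permutation matrices and so
equals $P$. By Lemma~\ref{lemma:dedekind}, $H=\tilde H\cap N$ is a complement. It
consists of the tuples $(g_k)\in\prod_kG(m,1,b_k)$ with
$\prod_k\nu(g_k)^{km/p}=1$, so it meets the $k$th factor in $G(m,p_k,b_k)$. This
gives (ii), because a reflection of $X$ in $H$ lies in a single factor, and every
group between $G(m,p_k,b_k)$ and $G(m,1,b_k)$ has the stated form.
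\end{proof}

\section{Regular vectors and well-generated parabolic subgroups}\label{sec:regular}
Let $W$ be an irreducible reflection group on a space $U$ of dimension $r$. Its
algebra of invariants is generated by homogeneous polynomials $f_1,\dots,f_r$ of
degrees $d_1\le\dots\le d_r$. A vector is \emph{regular} if its stabiliser in $W$
is trivial. The group $W$ is \emph{well-generated} if it can be generated by $r$
reflections, and then $h=d_r$ is its \emph{Coxeter number}. We use the following
standard property of such groups; see \cite{lm} and
\cite[Theorem~2.4 and its proof]{bessis}.
\begin{quote}
If $W$ is well-generated, then $d_j<h$ for all $j<r$, and there are $c\in W$ and
a regular vector $v$ such that $cv=\zeta_hv$.
\end{quote}

\begin{lemma}\label{lemma:regular}
Let $W$ be irreducible and well-generated, with $h$, $c$ and $v$ as above.
Suppose that $W$ is normal in a finite group $M\subseteq\GL(U)$ which is defined
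over $\Q(\zeta_\ell)$, where $\ell$ is even, and that $t=\ell/\gcd(\ell,h)$ is
coprime to $h$. Put $B=\rou_tv$. Then for each $g\in M$ there is exactly one
$w\in W$ such that $gB=wB$.
\end{lemma}

\begin{proof}
Let $C$ be the set of common zeros of the homogeneous $W$-invariants of positive
degree less than $h$. It is stable under $M$, and it is defined by
$f_1=\dots=f_{r-1}=0$. If $cu=\zeta_hu$, then
$f_j(u)=f_j(cu)=\zeta_h^{d_j}f_j(u)$, and therefore $u\in C$. In particular,
$v\in C$.

The invariants of a finite group separate its orbits, so two vectors of $C$ lie
in the same $W$-orbit if and only if $f_r$ takes the same value on them. Thus
$f_r(v)\ne0$ and $C$ is the union of the lines $\C wv$ for $w\in W$. A finite
union of lines contains no plane, so $\C v$ is the whole $\zeta_h$-eigenspace of
$c$. Consequently this line is defined over $F=\Q(\zeta_\ell,\zeta_h)$. Since
$\lcm(\ell,h)=th$ is even, the group of roots of unity in $F$ is
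$\rou_{th}=\rou_t\times\rou_h$.

Given $g\in M$ we have $gv\in C$, and so $gv=\xi wv$ for some $w\in W$ and
$\xi\in\C$. Here $\xi$ is the eigenvalue of $w^{-1}g$ on a line defined over $F$,
hence a root of unity in $F$. On replacing $w$ by $wc^j$ for a suitable $j$ we
obtain $\xi\in\rou_t$, and then $gB=wB$.

For uniqueness, suppose that $w\in W$ and $wB=B$. Then $wv=\xi v$ with
$\xi\in\rou_t$, and evaluating $f_r$ gives $\xi^h=1$. Thus $\xi=1$, and $w=1$
because $v$ is regular.
\end{proof}

The sets $B$ take the place of chambers. They can be combined across the
components of $P$ by the usual argument for a group which permutes the factors of
a direct product (compare \cite{gk}).

\begin{thm}\label{thm:regular}
Suppose that $G$ is defined over $\Q(\zeta_\ell)$, where $\ell$ is even. Suppose
that each component of $P$ is well-generated and that its Coxeter number $h$ is
coprime to $\ell/\gcd(\ell,h)$. Then $P$ has a parabolic complement.
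\end{thm}

\begin{proof}
Let $P_1,\dots,P_k$ be the components of $P$, acting on $Y_1,\dots,Y_k$. The
group $N$ permutes these subspaces. Each $Y_j$ is the sum of the images of $s-1$
for the reflections $s\in P_j$, and so it is defined over $\Q(\zeta_\ell)$.
Therefore Lemma~\ref{lemma:regular} applies with $W=P_j$ and with $M$ the group
induced on $Y_j$ by its stabiliser in $N$.

For one subspace $Y_j$ in each $N$-orbit choose a set $B_j\subseteq Y_j$ as in the
lemma. For every other $Y_l$ in that orbit let $B_l\subseteq Y_l$ be an image of
$B_j$ under an element of $N$; it is again a set of the kind described in the
lemma. Put $B=B_1\cup\dots\cup B_k$.

If $g\in N$ and $gY_j=Y_l$, then $gB_j$ is the image of $B_l$ under an element of
$N$ which stabilises $Y_l$. Hence $gB_j=w_lB_l$ for a unique $w_l\in P_l$. It
follows that $w=w_1\cdots w_k$ is the unique element of $P$ with $gB=wB$. In other
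words, $N=P\rtimes N_B$.
\end{proof}

The coprimality condition holds for every $h$ when $\ell$ is square-free. When
$\ell=4$ it holds unless $h\equiv2\pmod4$.

\begin{example}
Let $P$ be a parabolic subgroup $G(3,3,3)$ of $G_{33}$ or $G_{34}$. We may take
$\ell=h=6$, so that $t=1$. In the monomial coordinates of $P$, the stabiliser in
$N$ of the single vector $v=(0,1,-1)$ is a parabolic complement.
\end{example}

\section{The primitive groups}\label{sec:primitive}

\subsection{Parabolic subgroups of rank 1}
The next lemma holds for every $G$. It uses one of the linear characters described
by Stanley \cite{stanley} in place of the determinant used in
\cite[Lemma~5.4]{mt}, and for this reason it has no exceptions.

\begin{lemma}\label{lemma:rank1}
A parabolic subgroup of rank 1 has a parabolic complement.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the $G$-orbit of the hyperplane $X$. For $Z\in\mathcal O$
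choose a linear form $\alpha_Z$ with kernel $Z$, and put
$\delta=\prod_{Z\in\mathcal O}\alpha_Z$. Then $\delta\circ g=\theta(g)\delta$ for
a homomorphism $\theta:G\to\C^\times$.

Let $s\in G$ be a reflection with hyperplane $Z$. If $s$ multiplies a polynomial
by a scalar and the polynomial does not vanish identically on $Z$, that scalar is
1. Applied to $\delta$, this shows that $\theta(s)=1$ when $Z\notin\mathcal O$.
Applied to $\delta/\alpha_Z$, it shows that $\theta(s)=\det s$ when
$Z\in\mathcal O$, in which case $s$ is conjugate to an element of $P$. Thus
$\theta(G)=\theta(P)$, and $\theta$ is injective on $P$. Therefore
$N\cap\ker\theta$ is a complement.
\end{proof}

\subsection{The groups of rank at least 3 other than $G_{29}$ and $G_{31}$}
Each of these thirteen groups is defined over a subfield of
$\Q(\zeta_3,\sqrt5,\sqrt{-7})$; see \cite[Appendix~D]{lt}. Moreover, every
component of each of their parabolic subgroups is well-generated; see
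\cite[\S2]{bessis}, or the lists of parabolic subgroups in
\cite[Appendix~C]{ot}.

\begin{lemma}\label{lemma:thirteen}
Every parabolic subgroup of one of these groups has a parabolic complement.
\end{lemma}

\begin{proof}
The field above lies in $\Q(\zeta_{210})$, and $210$ is even and square-free.
Apply Theorem~\ref{thm:regular}.
\end{proof}

\subsection{The groups $G_{29}$ and $G_{31}$}
These groups have rank 4. We need the following facts about them.
\begin{enumerate}[(a)]
\item Both are defined over $\Q(i)$ and contain the scalar $i$. The group $G_{29}$
  contains $G(4,4,4)$ with index 5, and $G_{31}$ contains $G(4,2,4)$ with index
  15. See \cite{lt,taylor}.
\item The parabolic subgroups of rank 2 have types $2A_1$, $A_2$, $B_2$ in $G_{29}$
  and types $2A_1$, $A_2$, $G(4,2,2)$ in $G_{31}$, with one conjugacy class of each
  type \cite[Appendix~C]{ot}.
\item The group $G_{31}$ is generated by $G(4,2,4)$ and the reflection of order 2
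  with root $(1,1,1,1)$. In these coordinates the Kronecker products $a\otimes b$
  with $a,b\in G(4,2,2)$ form a normal subgroup $E=O_2(G_{31})$ of order 64. See
  \cite[\S4.8]{bbr}.
\end{enumerate}
We also use Gasch\"utz's theorem \cite{gaschutz}: an abelian normal $p$-subgroup
of a finite group has a complement if it has one in a Sylow $p$-subgroup.

\begin{lemma}\label{lemma:gauss}
Every parabolic subgroup of rank 2 or 3 in $G_{29}$ or $G_{31}$ has a parabolic
complement.
\end{lemma}

\begin{proof}
If the rank of $P$ is 3, then $X$ is a line defined over $\Q(i)$, and $N$ acts on
it through $\rou_4$. So the group of scalars $\rou_4$ is a complement (compare
\cite[Theorem~5.5]{mt}).

If $P$ has type $A_2$ or $B_2$, then $h$ is 3 or 4, and Theorem~\ref{thm:regular}
applies with $\ell=4$.

If $P$ has type $2A_1$, let $S$ be a Sylow 2-subgroup of $N$, so that
$P\subseteq S$. The subgroup $M=G(4,4,4)$ or $G(4,2,4)$ in (a) has odd index, so
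after conjugation we may assume that $S\subseteq M$. Then $P=M(X)$ is parabolic in
$M$ and $S\subseteq N_M(P)$. By Theorem~\ref{thm:imprim} and
Lemma~\ref{lemma:dedekind}, $P$ has a complement in $S$. By Gasch\"utz's theorem it
has one in $N$.

Finally, let $P$ have type $G(4,2,2)$ in $G_{31}$. Use the coordinates of (c) and
write $V=\C^2\oplus\C^2$. By (b) we may assume that
$P=\{\,u\oplus1\mid u\in G(4,2,2)\,\}$, and then $N$ consists of the block diagonal
elements of $G$. Let $H$ be the subgroup of those whose two blocks are equal, so
that $H\cap P=1$. The matrix $\tau$ which interchanges the two summands belongs to
$E$. Hence for $n=g\oplus g'\in N$ we have
\[
  g'g^{-1}\oplus gg'^{-1}=\tau\,(n\tau n^{-1})\in E.
\]
The non-zero $2\times2$ blocks of an element of $E$ lie in $G(4,2,2)$, since that
group contains $\rou_4$. Therefore $w=g'g^{-1}\oplus1$ belongs to $P$, and
$wn=g'\oplus g'\in H$. Thus $N=PH$.
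\end{proof}

\begin{thm}\label{thm:main}
If $P$ is a parabolic subgroup of a finite unitary reflection group $G$, then
$N_G(P)=P\rtimes H$ for some subgroup $H$.
\end{thm}

\begin{proof}
By \S\ref{sec:reduction} and Theorem~\ref{thm:imprim} we may suppose that $G$ is
exceptional. The cases $P=1$ and $P=G$ are trivial, and Lemma~\ref{lemma:rank1}
covers the parabolic subgroups of rank 1. This disposes of $G_4,\dots,G_{22}$.
Lemmas \ref{lemma:thirteen} and~\ref{lemma:gauss} cover all remaining cases.
\end{proof}

\section{Stabilisers of sets of roots}\label{sec:roots}
The construction of \S\ref{sec:regular} also accounts for the exceptions found in
\cite[Theorem~5.14]{mt}. Two more published facts are required. First, an
irreducible well-generated group with Coxeter number $h$ is defined over
$\Q(\zeta_h)$; see \cite[Theorem~7.1]{malle} or \cite[Theorem~1.8]{rrs}. Second, the
parabolic subgroups of rank 3 have types $A_1+A_2$, $A_3$, $B_3$, $G(4,4,3)$ in
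$G_{29}$ and types $A_1+A_2$, $A_3$, $G(4,2,3)$ in $G_{31}$
\cite[Appendix~C]{ot}.

\begin{thm}\label{thm:roots}
Let $P$ be a proper parabolic subgroup of one of the groups $G_{23},\dots,G_{37}$.
There is a set $J$ of roots of $P$ for which $G_J$ is a parabolic complement, unless
$G$ is $G_{29}$ or $G_{31}$ and $P$ has a component of type $A_1$, $B_3$, $G(4,2,2)$
or $G(4,2,3)$. In the excluded cases there is no such set.
\end{thm}

\begin{proof}
Suppose that $P$ is not excluded. Then Theorem~\ref{thm:regular} applies, because
the components $A_2$, $B_2$, $A_3$ and $G(4,4,3)$ which can occur in $G_{29}$ and
$G_{31}$ are well-generated with Coxeter numbers 3, 4, 4 and 8. In the notation of
its proof, write $B_j=\rou_tv$, let $J_j$ be the set of roots $a$ of $P_j$ with
$(v,a)\in\rou_t$, and put $J=J_1\cup\dots\cup J_k$. Since $v$ is regular, $J$
contains a root of every reflection in $P$. Hence $N_B\subseteq G_J\subseteq N$, and
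it suffices to show that an element $w\in P_j$ which stabilises $J_j$ is trivial.

For a root $a$ of $P_j$ put $\varepsilon(a)=(wv,a)/(v,a)$. This depends only on the
line $\C a$, and it lies in $\rou_t$ because $w$ stabilises $J_j$. It also lies in
$\Q(\zeta_h)$: over that field we can realise $P_j$, and with it the reflecting
hyperplanes and the eigenspace $\C v$. As $t$ is coprime to $h$, it follows that
$\varepsilon(a)=\pm1$.

Suppose that $\varepsilon(a)=1$, $\varepsilon(b)=-1$ and $(a,b)\ne0$. A reflection
with root $a$ adds a non-zero multiple of $a$ to $b$, so after rescaling $a$ we may
assume that $a+b$ is a root. Then $(v,a)-(v,b)=(wv,a+b)=\pm(v,a+b)$, which forces
$(v,a)=0$ or $(v,b)=0$. This contradicts the regularity of $v$. Since $P_j$ is
irreducible, $\varepsilon$ is therefore constant. Thus $wv=\varepsilon v\in B_j$,
and $w=1$ by Lemma~\ref{lemma:regular}.

For the converse we extend the argument for components of type $A_1$ in
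\cite[Theorem~5.12]{mt}. Let $P_1$ be a component of an excluded type, acting on
$Y_1$. There is an element $g\in N$ which stabilises $Y_1$ and satisfies
\begin{equation}\label{eqn:g}
  g^2|_{Y_1}\in P_1,\qquad \det(g|_{Y_1})=\pm i.
\end{equation}
Indeed, for $G(4,2,2)$ take $g=\diag(1,i,1,i)$ in the coordinates of
Lemma~\ref{lemma:gauss}. In the other three cases $P_1$ has odd rank and contains
$-1$, and we take the scalar $i$. All reflections of $P$ have order 2, so
\eqref{eqn:g} holds for every element of $gP$. If $G_J$ were a complement, we could
therefore choose $g\in G_J$. Let $w\in P_1$ agree with $g^2$ on $Y_1$. Then $w$
stabilises $J\cap Y_1$ and fixes the other elements of $J$, so $w\in G_J\cap P$. But
$\det w=-1$, a contradiction.
\end{proof}

\end{document}
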